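\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dv}{div}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\db}{\overline{\delta}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title[Monomial identities for double polylogarithms]{On monomial identities for double polylogarithms\\ and Goncharov's depth conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that $\Li_a(x)\wedge\Li_b(y)$ is the truncated cobracket of a combination of double polylogarithms with real monomial arguments if and only if $a+b\le7$ or $\{a,b\}=\{3,5\}$. In particular, the surjectivity part of Goncharov's depth conjecture holds in depth two and weight at most $7$ over every field of characteristic zero. From weight $8$ onwards, the extraction of roots in the known monomial construction cannot be avoided. We also prove that the surjectivity part of the conjecture for $\QQ(x,y)$ implies that $\Li_n$ has non-trivial functional equations for every $n$.
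\end{abstract}
\maketitle

\section{Introduction}
The classical and the double polylogarithm are given, for $|x|,|y|<1$, by the series
\[
\Li_n(x)=\sum_{0<k}\frac{x^k}{k^n}\,,\qquad
\Li_{a,b}(x,y)=\sum_{0<k<l}\frac{x^ky^l}{k^al^b}\,.
\]
They are the multiple polylogarithms of depth one and two, and have weight $n$ and $a+b$ respectively. In every weight, $\Li_n$ satisfies the inversion and distribution relations. These are the \emph{trivial} functional equations. Others are expected to exist for all $n$ (see~\cite{Za}), but the published examples, of which the highest are due to Gangl~\cite{Ga1}, end at $n=7$.

Modulo products, multiple polylogarithms with arguments in a field $F$ span a Lie coalgebra $\LL(F)$. If the weight one terms are dropped from its cobracket, one obtains the truncated cobracket $\db$, which vanishes on classical polylogarithms. Goncharov's depth conjecture~\cite[Conjecture 7.6]{Go2} predicts that the iterates of $\db$ identify the depth-graded version of $\LL_{\ge2}(F)$ with the cofree Lie coalgebra on the classical polylogarithms. Weight $4$ was settled by Gangl~\cite{Ga2}, the vanishing in depth greater than half the weight by Rudenko~\cite{Ru}, and weight $6$, depth $3$ by Matveiakin and Rudenko~\cite{MR} together with Charlton~\cite{Ch}. For the role of the conjecture in the study of Dedekind zeta values, see~\cite{KRS}.

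In depth two, the surjectivity part of the conjecture asks, for all $a,b\ge2$ and $x,y\in F^\times$, for an identity
\begin{equation}\label{eq:main}
\Li_a(x)\wedge\Li_b(y)=\db\,\sum\nolimits_i r_i\Li_{a_i,b_i}(u_i,v_i)\,,\qquad r_i\in\QQ\,,\quad u_i,v_i\in F^\times\,.
\end{equation}
Charlton, Gangl, Radchenko and Rudenko~\cite[Theorem 5]{CGRR} proved surjectivity, in all depths, when $F$ is quadratically closed. Their arguments $u_i,v_i$ are obtained by repeatedly extracting square roots. Monomials in roots of the variables appear likewise in the reduction theorem of Charlton, Radchenko and Rudenko~\cite{CRR}. This leaves open whether the roots are needed. An identity~\eqref{eq:main} whose arguments are monomials $c\,x^iy^j$, with $c$ rational and $i,j$ integers, would specialise to every field of characteristic zero.

We answer this question completely. By Theorems~\ref{thm:low} and~\ref{thm:high} below,
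\[
\text{\eqref{eq:main} can be solved with monomial arguments}\quad\Longleftrightarrow\quad a+b\le7\ \text{ or }\ \{a,b\}=\{3,5\}\,,
\]
and the answer does not change if real coefficients $c$ are allowed. The obstruction is built from the odd periods of the weight $8$ cusp form $\eta(\tau)^8\eta(2\tau)^8$. The connection between double polylogarithms and modular symbols goes back to Goncharov~\cite{Go1}. For double zeta values it was developed in~\cite{GKZ}, and in level $2$ in~\cite{KT}. With variable arguments one needs a modular symbol for each vertex of a tree of lattices, and these symbols must be compatible with the duplication relation.

We do not decide the depth conjecture for $\QQ(x,y)$ itself, since non-monomial arguments might still give~\eqref{eq:main}. We show instead what this would require. Surjectivity in weight $10A+1$ forces a non-trivial functional equation for $\Li_{A+1}$ (Theorem~\ref{thm:fe}), so the conjecture implies that such equations exist in all weights.

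\section{The Lie coalgebra, and trivial relations}\label{sec:frame}
We first collect the facts about $\LL(F)$ that we need, and then turn~\eqref{eq:main} into a system of linear equations for polynomials in two variables. All fields have characteristic zero.

\subsection{The cobracket}
We use the graded Lie coalgebra $(\LL(F),\delta)$ of formal multiple polylogarithms, as defined in~\cite[\S2]{MR}. Here $\LL_1(F)=F^\times\otimes\QQ$. Write $\{u\}_a$ for the class of $\Li_a(u)$, so that $\{u\}_1=-(1-u)$ in additive notation and
\begin{equation}\label{eq:d1}
\delta\{u\}_a=\{u\}_{a-1}\wedge u\,,\qquad a\ge2\,.
\end{equation}
Let $B_a(F)$ be the span of the $\{u\}_a$, and put $B(F)=\bigoplus_{a\ge2}B_a(F)$. In terms of the series $\{u\,|\,s\}=\sum_{a\ge2}\{u\}_a\,s^{a-1}$, the inversion and duplication relations read
\begin{equation}\label{eq:triv}
\{u^{-1}\,|\,s\}=\{u\,|\,{-s}\}\,,\qquad \{u^2\,|\,s\}=\{u\,|\,2s\}+\{-u\,|\,2s\}\,.
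\end{equation}
The part $\mathcal D_2\LL_n(F)$ of weight $n$ and depth at most two is spanned by $B_n(F)$ and the classes $\Li_{a,b}(u,v)$ with $a+b=n$. Goncharov's formula for the coproduct (\cite[\S6]{Go2}, see also~\cite[\S1.2]{CRR}) gives
\begin{equation}\label{eq:d2}
\db\sum_{a,b\ge1}\Li_{a,b}(u,v)\,s^{a-1}t^{b-1}
=\{v\,|\,t\}\wedge\{u\,|\,s\}+\{uv\,|\,s\}\wedge\{v\,|\,t-s\}-\{uv\,|\,t\}\wedge\{u\,|\,s-t\}\,.
\end{equation}
The surjectivity part of the depth conjecture, in depth two and weight $n$, says that the map
\begin{equation}\label{eq:surj}
\db\colon\mathcal D_2\LL_n(F)\longrightarrow\big(\textstyle\bigwedge^2B(F)\big)_n
\end{equation}
is onto.

\subsection{Trivial functional equations}\label{sec:triv}
Let $k$ be a subfield of $\RR$ and let $F=k(x,y)$. A \emph{monomial} is an element $c\,x^iy^j$ with $c\in k^\times$ and $i,j\in\ZZ$. For $a\ge2$, let $W_a$ be the $\QQ$-vector space with generators $[f]_a$, $f\in F^\times$, and relations
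\[
[c]_a=0\quad(c\in k^\times)\,,\qquad [f^{-1}]_a=(-1)^{a-1}[f]_a\,,\qquad [f^2]_a=2^{a-1}\big([f]_a+[-f]_a\big)\,.
\]
By~\eqref{eq:triv} there is a surjection
\[
\pi_a\colon W_a\longrightarrow B_a(F)/B_a(k)\,,\qquad [f]_a\longmapsto\{f\}_a\,.
\]
A \emph{non-trivial functional equation} for $\Li_a$ is a non-zero element of $\ker\pi_a$.

The group $F^\times/k^\times$ is free abelian. For each of its maximal cyclic subgroups, fix an element $g\in F^\times$ representing a generator, and take $g=x^iy^j$ if the subgroup consists of classes of monomials. Every $f\in F\sm k$ is then uniquely of the form $cg^N$ with $c\in k^\times$ and $N\neq0$. Inversion eliminates the generators with $N<0$. After that, each duplication relation eliminates exactly one generator with $c<0$. Hence the elements
\begin{equation}\label{eq:basis}
[cg^N]_a\,,\qquad c>0\,,\quad N\ge1\,,
\end{equation}
form a basis of $W_a$.

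\begin{Lem}\label{lem:W}
Let $a\ge2$.
\begin{enumerate}
\item[(i)] The map $\pi_a$ is injective on the span of the $[f]_a$ with $f$ a monomial.
\item[(ii)] If $\Li_{a+1}$ has a non-trivial functional equation, then so does $\Li_a$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write a non-trivial functional equation as $\sum n_f[f]$ in the basis~\eqref{eq:basis}. Choose a homomorphism $\lambda\colon F^\times/k^\times\to\ZZ$ which is non-zero on each $f$ that occurs. Let $\partial$ be the map $\delta$ followed by contraction with $\lambda$. It annihilates $B(k)$, and by~\eqref{eq:d1}
\[
\partial\{f\}_{a+1}=\lambda(f)\{f\}_a\quad(a\ge2)\,,\qquad \partial\{f\}_2=\lambda(1-f)\,f-\lambda(f)\,(1-f)\,.
\]
The first formula shows that $\sum n_f\lambda(f)[f]$ is a non-trivial functional equation of weight one less, which proves~(ii).

For~(i), suppose that all the $f$ are monomials. Apply $\partial^{a-1}$ and take divisors on $(\CC^\times)^2$, to obtain
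\[
\sum n_f\,\lambda(f)^{a-1}\dv(1-f)=0\,.
\]
Choose a term $f=cg^N$ with $N$ maximal, and consider the component $g=c^{-1/N}e^{2\pi i/N}$ of $\dv(1-f)$. If it is also a component of $\dv(1-c'g'^{N'})$, then $g'=g$, and $N\mid N'$ because $c'>0$. So $N'=N$ and $c'=c$. This component therefore occurs in only one term, a contradiction.
\end{proof}

\begin{Rem}
A non-trivial functional equation in our sense does not follow from the inversion and distribution relations over $\overline F$ either. To see this, fix $g$ and a compatible system of roots $g^q$, $q\in\QQ$. For $c\in\overline k^\times$ and $q\ne0$, send $[cg^q]$ to $q^{a-1}$ times the indicator function of $\{z\in\CC: ce^{qz}=1\}$, and send all other symbols to zero. This map annihilates all inversion and distribution relations. The images of the elements~\eqref{eq:basis} with the given $g$ are linearly independent, by the last step of the proof above.
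\end{Rem}

\subsection{The dual system}
Let $\Gamma$ be the group of monomials $u=\pm x^iy^j$, and write $\bar u=(i,j)\in\ZZ^2$. We call $u,v\in\Gamma$ \emph{independent} if $\bar u,\bar v$ are linearly independent. Let $P_m$ be the space of homogeneous polynomial functions of degree $m$ on $\QQ^2$.

\begin{Def}\label{def:obs}
An \emph{obstruction} of degree $m$ is a family of polynomials $p(u,v)\in P_m$, indexed by the independent pairs $u,v\in\Gamma$, such that
\begin{enumerate}
\item[(a)] $p(v,u)=-p(u,v)$ and $p(u^{-1},v)=p(u,v)$,
\item[(b)] $p(u^2,v)=p(u,v)+p(-u,v)$,
\item[(c)] $p(u,v)=p(u,uv)+p(uv,v)$,
\item[(d)] $p(u,v)$ vanishes at $\bar u$ and at $\bar v$.
\end{enumerate}
It has \emph{order} $A\ge1$ if all the zeros in~(d) have multiplicity at least $A$. For $a+b=m+2$, we write $p_{a,b}(u,v)$ for the coefficient of $s^{a-1}t^{b-1}$ in $p(u,v)(s\bar u+t\bar v)$.
\end{Def}

\begin{Lem}\label{lem:dual}
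Let $n=m+2$.
\begin{enumerate}
\item[(i)] Let $F$ be any field, and specialise $x,y$ to elements of $F^\times$. Suppose that a linear form $\varphi$ on $(\bigwedge^2B(F))_n$ annihilates $\db\Li_{a,b}(u,v)$ whenever $a+b=n$ and $u,v\in\Gamma$. Then there is an obstruction $p$ with $p_{a,b}(u,v)=\varphi(\{u\}_a\wedge\{v\}_b)$ for $a,b\ge2$.
\item[(ii)] Let $F=k(x,y)$ with $k\subset\RR$, and let $p$ be an obstruction of degree $m$. Then
\[
\varphi_p\big([u]_a\wedge[v]_b\big)=
\begin{cases}p_{a,b}(u,v)&\text{if $u,v$ are independent elements of $\Gamma$\,,}\\0&\text{otherwise}\end{cases}
\]
defines a linear form on $\big(\bigwedge^2\bigoplus_{a\ge2}W_a\big)_n$. For all $u,v\in F^\times$, it annihilates the weight $n$ part of the right hand side of~\eqref{eq:d2}, written with the symbols $[\,\cdot\,]$.
\end{enumerate}
\end{Lem}
\begin{proof}
For~(i), define $p(u,v)(s\bar u+t\bar v)$ as the value of $\varphi$ on the weight $n$ part of $\{u\,|\,s\}\wedge\{v\,|\,t\}$. Then~(a) and~(b) restate antisymmetry and~\eqref{eq:triv}, and~(d) says that there are no factors of weight one. Since
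\[
s\bar u+t\bar v=s\,\overline{uv}+(t-s)\bar v=t\,\overline{uv}+(s-t)\bar u\,,
\]
the value of $\varphi$ on~\eqref{eq:d2} is that of $p(v,u)+p(uv,v)-p(uv,u)$ at this point. This gives~(c).

For~(ii) we read the same equivalences backwards, so it remains to consider the relations that involve other pairs. If $u\in F^\times$ and $u^2\in\Gamma$, then $u\in\Gamma$, because $k$ is real. If two of $u,v,uv$ are independent elements of $\Gamma$, then any two of them are. So in each relation to be checked, either every term falls under the first case of the definition of $\varphi_p$, or every term is zero.
\end{proof}

\section{Identities in low weight}
In this section we prove the existence of monomial identities (Theorem~\ref{thm:low}), by showing that an obstruction has many forced zeros. The use of the duplication relation to separate the components of a cobracket is taken from~\cite[\S\S8.2, 9.4]{CGR} and~\cite{CGRR}. Here we apply it by squaring the arguments.

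\begin{Thm}\label{thm:low}
Let $F$ be a field, $x,y\in F^\times$ and $a,b\ge2$. If $a+b\le7$ or $\{a,b\}=\{3,5\}$, then~\eqref{eq:main} has a solution in which every argument has the form $\pm x^iy^j$.
\end{Thm}

\begin{Cor}
For $n\le7$, the map~\eqref{eq:surj} is onto for every field $F$ of characteristic zero.
\end{Cor}

\begin{proof}[Proof of Theorem]
By Lemma~\ref{lem:dual}(i) and duality, it suffices to prove that $p_{a,b}(x,y)=0$ for every obstruction $p$ of degree $m=a+b-2$. Let $u,v$ be independent, and put $\alpha=\bar u$, $\beta=\bar v$.

By~(c) and~(d), the polynomial $p(u,v)$ vanishes at $\alpha+\beta$. Replacing $v$ by $v^{-1}$, we see that it also vanishes at $\alpha-\beta$. It follows from~(b) that $p(u^2,v)$ vanishes at $\alpha$, $\beta$ and $\alpha\pm\beta$. It vanishes at $2\alpha\pm\beta$ as well, by the first observation applied to the pair $(u^2,v)$. Thus
\begin{equation}\label{eq:six}
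st(s^2-t^2)(s^2-4t^2)\quad\text{divides}\quad p(u^2,v)(s\alpha+t\beta)\,.
\end{equation}
Now add the relations~(c) for the pairs $(-u,v)$ and $(u,-v)$, and apply~(b) to both sides. The result is
\begin{equation}\label{eq:squares}
p(u^2,v)+p(u,v^2)-2p(u,v)=p(u^2,-uv)+p(-uv,v^2)\,.
\end{equation}
If $m\le5$, then~\eqref{eq:six} shows that the four terms containing a square are zero. Hence $p=0$.

Let $m=6$, and denote by $E(s,t)$ the value of either side of~\eqref{eq:squares} at $s\alpha+t\beta$. By~\eqref{eq:six}, the two terms on the right are constant multiples of
\[
st(s^2-t^2)(s^2-5st+6t^2)\qquad\text{and}\qquad st(s^2-t^2)(6s^2-5st+t^2)\,.
\]
So $E=st(s^2-t^2)(e_0s^2+e_1st+e_2t^2)$, where $7e_1+5(e_0+e_2)=0$. Replacing $v$ by $v^{-1}$ fixes the left hand side of~\eqref{eq:squares} and changes the sign of $t$, so we also have $7e_1-5(e_0+e_2)=0$. Therefore $e_1=0$, and $E$ is odd in $s$. By~\eqref{eq:six}, so are $p(u^2,v)$ and $p(u,v^2)$, and hence so is $p(u,v)$. In particular $p_{3,5}(u,v)=p_{5,3}(u,v)=0$.
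\end{proof}

\section{Modular symbols on a tree of lattices}
In this section we give a general construction of obstructions (Proposition~\ref{prop:tree}). It is used in both of the sections that follow.

\subsection{The Farey tessellation}\label{sec:farey}
A \emph{modular symbol} assigns to each pair of non-zero vectors $\alpha,\beta\in\QQ^2$ a polynomial $c(\alpha,\beta)\in P_m$, which depends only on the lines $\QQ\alpha$ and $\QQ\beta$, in such a way that
\[
c(\alpha,\beta)+c(\beta,\gamma)=c(\alpha,\gamma)\,.
\]
No equivariance is assumed.

Let $\Lambda\subset\QQ^2$ be a lattice. Every basis $(\alpha,\beta)$ of $\Lambda$ determines an \emph{edge} $\{\alpha,\beta\}$, a \emph{triangle} $\{\alpha,\beta,\alpha+\beta\}$ and a \emph{diagonal} $\{\alpha+\beta,\alpha-\beta\}$, all regarded as sets of lines. The edges and triangles form the Farey tessellation. Its vertices are all the lines in $\QQ^2$, and it is obtained from a single edge by repeatedly attaching a triangle along a boundary edge, with one new vertex each time. Consequently, as in~\cite{Ma}, a modular symbol is the same thing as an antisymmetric function on the oriented edges of $\Lambda$ whose sum around each triangle is zero.

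Let $K\subset\Lambda$ have index two, and let $(\gamma,\gamma')$ be a basis of $K$. If one of these vectors lies in $2\Lambda$, then $\{\gamma,\gamma'\}$ is an edge of $\Lambda$. Otherwise both are primitive in $\Lambda$ and $\gamma\equiv\gamma'\pmod{2\Lambda}$, so that $\{\gamma,\gamma'\}$ is a diagonal of $\Lambda$. In this case $K$ is generated by the primitive vectors on the two lines. Thus
\begin{equation}\label{eq:edges}
\parbox{0.8\textwidth}{every edge of $K$ is an edge or a diagonal of $\Lambda$, and no diagonal of $\Lambda$ is an edge of two different sublattices of index two.}
\end{equation}

Fix $A\ge1$. We call a modular symbol $c$ \emph{admissible for} $\Lambda$ if, for each basis $(\alpha,\beta)$ of $\Lambda$, the polynomial $c(\alpha,\beta)$ vanishes to order at least $A$ at $\alpha$ and at $\beta$.

\subsection{From modular symbols to obstructions}
Let $\TT$ be the set of lattices $\Lambda\subset\ZZ^2$ such that $\ZZ^2/\Lambda$ is cyclic of $2$-power order. Each $\Lambda\ne\ZZ^2$ in $\TT$ has index two in a unique lattice $\Lambda^-\subset\ZZ^2$, its \emph{parent}, which again belongs to $\TT$. This makes $\TT$ a tree with root $\ZZ^2$. The root has three children. For any other $\Lambda\in\TT$, the three sublattices of index two are $2\Lambda^-$ and the two children of $\Lambda$. To see this, write $\Lambda=\ZZ\alpha+2^j\ZZ\beta$ for a suitable basis $(\alpha,\beta)$ of $\ZZ^2$.

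\begin{Prop}\label{prop:tree}
Let $(c_\Lambda)_{\Lambda\in\TT}$ be modular symbols such that
\begin{enumerate}
\item[(i)] $c_\Lambda$ is admissible for $\Lambda$, and also for $\Lambda^-$ if $\Lambda\neq\ZZ^2$,
\item[(ii)] $c_\Lambda$ is the sum of the $c_K$ over the children $K$ of $\Lambda$.
\end{enumerate}
Put $c_\Lambda=0$ for $\Lambda\notin\TT$. For independent $u,v\in\Gamma$, let $\Lambda=\ZZ\bar u+\ZZ\bar v$, and let $K\subset\Lambda$ consist of the exponents of those elements of the group $\langle u,v\rangle$ that have coefficient $+1$. Then
\[
p(u,v)=[\ZZ^2:\Lambda]\cdot(2c_K-c_\Lambda)(\bar u,\bar v)
\]
is an obstruction of order $A$.
\end{Prop}
\begin{proof}
The modular symbol $[\ZZ^2:\Lambda](2c_K-c_\Lambda)$ depends only on the group $\langle u,v\rangle$. This gives~(a) and~(c). The index of $K$ in $\Lambda$ is one or two. If it is two and $K\in\TT$, then $\Lambda=K^-$. So $c_K$ is always admissible for $\Lambda$, which gives~(d) with multiplicity $A$.

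For~(b), put $\alpha=\bar u$, $\beta=\bar v$ and $I=[\ZZ^2:\Lambda]$. The sublattices of index two in $\Lambda$ are
\[
K_1=\langle2\alpha,\beta\rangle\,,\qquad K_2=\langle\alpha,2\beta\rangle\,,\qquad K_3=\langle\alpha+\beta,\alpha-\beta\rangle\,.
\]
We have $c_{K_1}+c_{K_2}+c_{K_3}=c_\Lambda$. For $\Lambda\in\TT$ this is~(ii), and otherwise none of the four lattices lies in $\TT$. Moreover $c_{2\Lambda}=0$, since $\ZZ^2/2\Lambda$ is never cyclic. In what follows, all symbols are evaluated at $(\alpha,\beta)$.

If $v$ has coefficient $+1$, then the lattices $K$ for the pairs $(\pm u,v)$ are $\Lambda$ and $K_1$, in some order. Hence
\[
p(u,v)+p(-u,v)=I\,(2c_\Lambda+2c_{K_1}-2c_\Lambda)=2I\,c_{K_1}=p(u^2,v)\,.
\]
If $v$ has coefficient $-1$, then they are $K_2$ and $K_3$, and
\[
p(u,v)+p(-u,v)=I\,(2c_{K_2}+2c_{K_3}-2c_\Lambda)=2I\,(2c_{2\Lambda}-c_{K_1})=p(u^2,v)\,.\qedhere
\]
\end{proof}

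\section{The obstruction in weight 8 and higher}
In this section we show that Theorem~\ref{thm:low} is sharp (Theorem~\ref{thm:high}). Throughout, $A=1$.

\smallskip
\paragraph{\em Preconsideration:} In degree $6$, the divisibility~\eqref{eq:six} determines $p(u^2,v)$ up to a constant. This singles out the polynomials
\[
R_1=st(s^2-t^2)(4s^2-t^2)\,,\qquad R_2=st(s^2-t^2)(s^2-4t^2)\,,\qquad R_3=-5st(s^2-t^2)^2\,.
\]
Each is odd in $s$ and in $t$. Exchanging $s$ and $t$ swaps $R_1$ and $R_2$, and fixes $R_3$. Furthermore,
\begin{equation}\label{eq:R}
R_1+R_2+R_3=0\,,\qquad R_1(s,t)=8R_2(s,\tfrac12t)\,,\qquad R_1(s,t)=R_1(s-t,t)+R_3(s,t-s)\,.
\end{equation}
The first two identities are immediate. After division by $st(s-t)(2s-t)$, the third becomes
\[
(s+t)(2s+t)=(s-2t)(2s-3t)+5t(2s-t)\,.
\]

\begin{Lem}\label{lem:e}
Let $K\subset\Lambda$ be lattices with $[\Lambda:K]=2$. There is a modular symbol $e_{\Lambda,K}$ of degree $6$ such that, for every positively oriented basis $(\alpha,\beta)$ of $\Lambda$,
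\[
e_{\Lambda,K}(\alpha,\beta)(s\alpha+t\beta)=
\begin{cases}R_1(s,t)&\text{if $\alpha\in K$\,,}\\R_2(s,t)&\text{if $\beta\in K$\,,}\\R_3(s,t)&\text{if $\alpha+\beta\in K$\,.}\end{cases}
\]
It is admissible for $\Lambda$ and for $K$, and
\begin{equation}\label{eq:e}
\sum_{[\Lambda:K]=2}e_{\Lambda,K}=0\,,\qquad e_{\Lambda,K}=8\,e_{K,2\Lambda}\,.
\end{equation}
\end{Lem}
\begin{proof}
An oriented edge determines a positively oriented basis up to an overall sign, which does not affect the formula. Reversing the edge replaces $(\alpha,\beta)$ by $(\beta,-\alpha)$ and $(s,t)$ by $(t,-s)$. The symmetries of the $R_i$ therefore make the formula antisymmetric.

Exactly one of the three primitive vectors of a triangle lies in $K$. So the triangle can be written as $\{\alpha,\beta,\alpha+\beta\}$ with $\alpha\in K$ and $(\alpha,\beta)$ positively oriented. The point $s\alpha+t\beta$ has coordinates $(s-t,t)$ in the basis $(\alpha,\alpha+\beta)$, and $(s,t-s)$ in the basis $(\alpha+\beta,\beta)$. The relation for this triangle is thus the third identity in~\eqref{eq:R}. Hence $e_{\Lambda,K}$ exists. It is admissible for $\Lambda$ because $st$ divides each $R_i$.

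The first identity in~\eqref{eq:R} gives the first in~\eqref{eq:e}. With $\alpha,\beta$ as above, $(\alpha,2\beta)$ is a positively oriented basis of $K$, and so
\[
8\,e_{K,2\Lambda}(\alpha,\beta)(s\alpha+t\beta)=8R_2(s,\tfrac12t)=R_1(s,t)\,.
\]
The symbols $e_{\Lambda,K}$ and $8e_{K,2\Lambda}$ therefore agree on two sides of every triangle of $\Lambda$, and hence everywhere. In particular $e_{\Lambda,K}$ is admissible for $K$.
\end{proof}

\begin{Thm}\label{thm:high}
Let $F=k(x,y)$ with $k\subset\RR$. Let $a,b\ge2$, with $a+b\ge8$ and $\{a,b\}\ne\{3,5\}$. Then~\eqref{eq:main} has no solution in which all the $u_i$ and $v_i$ are monomials.
\end{Thm}
\begin{proof}
Put $c_{\ZZ^2}=0$, and for $\Lambda\in\TT$ of index $2^j>1$ put
\[
c_\Lambda=(-8)^j\,e_{\Lambda^-,\Lambda}\,.
\]
Condition~(i) of Proposition~\ref{prop:tree} holds by Lemma~\ref{lem:e}. At the root, condition~(ii) is the first identity in~\eqref{eq:e}. At any other vertex $\Lambda$, with children $K$ and $K'$, the two identities together give
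\[
c_\Lambda=-(-8)^{j+1}e_{\Lambda,2\Lambda^-}=(-8)^{j+1}\big(e_{\Lambda,K}+e_{\Lambda,K'}\big)=c_K+c_{K'}\,.
\]
We obtain an obstruction $p$ of degree $6$. In the standard coordinates on $\QQ^2$,
\[
p(-x,-y)=-16R_3=80\,(s^5t-2s^3t^3+st^5)\,.
\]
By the assumptions on $a$ and $b$, the monomial $s^{a-1}t^{b-1}$ is divisible by one of $s^5t$, $s^3t^3$ and $st^5$. Let $h$ be the quotient. Conditions (a)--(d) are preserved if all the $p(u,v)$ are multiplied by the same homogeneous polynomial. So $q=hp$ is an obstruction, and $q_{a,b}(-x,-y)\ne0$.

Suppose that~\eqref{eq:main} has a monomial solution. After the substitution $(x,y)\mapsto(-x,-y)$, it expresses $\{-x\}_a\wedge\{-y\}_b$ through coefficients of~\eqref{eq:d2} with monomial $u,v$. By Lemma~\ref{lem:W}(i), the same identity holds for the symbols $[\,\cdot\,]$. We apply the linear form $\varphi_q$ of Lemma~\ref{lem:dual}(ii) and get $q_{a,b}(-x,-y)=0$, a contradiction.
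\end{proof}

\begin{Rem}
The symbol $e_{\ZZ^2,K}$ is equivariant under the stabiliser of $K$ in $\mathrm{SL}_2(\ZZ)$, which is conjugate to $\Gamma_0(2)$. Up to a scalar, $R_1(s,1)=4s^5-5s^3+s$ is the odd period polynomial of $\eta(\tau)^8\eta(2\tau)^8$. The identities~\eqref{eq:e} reflect the facts that this form has trace zero in level one, and that it is an eigenform of the Fricke involution. None of this is needed for the proof.
\end{Rem}

\section{Functional equations in general weight}
An obstruction only takes account of the trivial relations~\eqref{eq:triv}, so it may be incompatible with other functional equations, such as the five-term relation. One of order $A$, however, involves only polylogarithms of weight greater than $A$. We finish by constructing obstructions of every order, which gives the following result.

\begin{Thm}\label{thm:fe}
Let $F=k(x,y)$ with $k\subset\RR$, and let $A\ge1$. If the map~\eqref{eq:surj} is onto for some $n\ge10A+1$, then each of $\Li_2,\dots,\Li_{A+1}$ has a non-trivial functional equation with arguments in $F$.
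\end{Thm}

\begin{Cor}
If Goncharov's depth conjecture holds for $\QQ(x,y)$, then for every $n\ge2$ the function $\Li_n$ has a non-trivial functional equation with arguments in $\QQ(x,y)$.
\end{Cor}

Fix $m\ge10A-1$. For a non-zero vector $\alpha$, let $J_\alpha$ be the quotient of $P_m$ by the subspace of polynomials that vanish to order at least $A$ at $\alpha$, and let $j_\alpha\colon P_m\to J_\alpha$ be the projection. The space $J_\alpha$ has dimension $A$ and depends only on $\QQ\alpha$. By Hermite interpolation, the jets $j_\alpha$ of an element of $P_m$ can be prescribed arbitrarily on any ten distinct lines. The \emph{defect} of a modular symbol $c$ on an ordered diagonal $(\gamma,\gamma')$ is the jet $j_\gamma c(\gamma,\gamma')$.

\begin{Lem}\label{lem:defect}
Let $\Lambda$ be a lattice, and choose $d(\gamma,\gamma')\in J_\gamma$ for each ordered diagonal of $\Lambda$. Then there is a modular symbol which is admissible for $\Lambda$ and has these defects. It can be chosen to be non-zero on any given edge.
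\end{Lem}
\begin{proof}
We construct $c$ such that, for every basis $(\alpha,\beta)$ of $\Lambda$,
\begin{equation}\label{eq:local}
j_\alpha c(\alpha,\beta)=0\,,\qquad j_{\alpha+\beta}\,c(\alpha,\beta)=0\,,\qquad j_{2\alpha+\beta}\,c(\alpha,\beta)=d(2\alpha+\beta,\beta)\,.
\end{equation}
This is enough. Indeed, the first condition gives admissibility. Every ordered diagonal has the form $(2\alpha+\beta,\beta)$, and
\[
c(2\alpha+\beta,\beta)=c(2\alpha+\beta,\alpha)+c(\alpha,\beta)\,.
\]
The first summand has zero jet at $2\alpha+\beta$, since $\{2\alpha+\beta,\alpha\}$ is an edge. So the defect is $d(2\alpha+\beta,\beta)$.

On a single edge, the conditions~\eqref{eq:local} for the bases $(\alpha,\pm\beta)$ and $(\beta,\pm\alpha)$ prescribe jets on the eight lines spanned by $\alpha$, $\beta$, $\alpha\pm\beta$, $2\alpha\pm\beta$ and $\alpha\pm2\beta$. As $\dim P_m>8A$, they have a non-zero solution. We start with such a solution on the given edge, and attach triangles one at a time as in \S\ref{sec:farey}.

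Suppose that $c(\alpha,\beta)$ has been chosen, and that the new vertex is $\gamma=\alpha+\beta$. We need polynomials $c(\alpha,\gamma)$ and $c(\gamma,\beta)$ with sum $c(\alpha,\beta)$, each having its eight prescribed jets. Six lines carry a condition for both. On $\alpha$, $\beta$ and $\gamma$ the prescribed jets are zero, as are those of $c(\alpha,\beta)$. On the other three they are as follows.
\[
\begin{array}{c|ccc}
&\alpha-\beta&2\alpha+\beta&\alpha+2\beta\\\hline
c(\alpha,\gamma)&d(\alpha-\beta,\gamma)&0&-d(\alpha+2\beta,\alpha)\\
c(\gamma,\beta)&-d(\alpha-\beta,\gamma)&d(2\alpha+\beta,\beta)&0\\\hline
c(\alpha,\beta)&0&d(2\alpha+\beta,\beta)&-d(\alpha+2\beta,\alpha)
\end{array}
\]
In each column the last entry is the sum of the other two, so these conditions are compatible. The remaining ones concern $c(\alpha,\gamma)$ alone, at $3\alpha+\beta$ and $3\alpha+2\beta$, and $c(\gamma,\beta)$ alone, at $2\alpha+3\beta$ and $\alpha+3\beta$. If we put $c(\gamma,\beta)=c(\alpha,\beta)-c(\alpha,\gamma)$, then we are prescribing the jets of $c(\alpha,\gamma)$ on ten distinct lines, which is possible.
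\end{proof}

\begin{Prop}\label{prop:order}
For $m\ge10A-1$ there is an obstruction $p$ of degree $m$ and order $A$ with $p(x,y)\ne0$.
\end{Prop}
\begin{proof}
We define the symbols $c_\Lambda$ of Proposition~\ref{prop:tree} recursively. By Lemma~\ref{lem:defect}, we can choose $c_{\ZZ^2}$ to be admissible for $\ZZ^2$, with all defects zero and with $c_{\ZZ^2}(\bar x,\bar y)\ne0$. By~\eqref{eq:edges} it is admissible for the children of $\ZZ^2$ as well. We assign it to one child, and zero to the other two.

Now suppose that $\Lambda\neq\ZZ^2$, and that a symbol $c_\Lambda$ admissible for $\Lambda$ has been chosen. Let $K$ and $K'$ be the children of $\Lambda$. Use Lemma~\ref{lem:defect} to choose $c_K$, admissible for $\Lambda$, with the following defects. On the diagonals of $\Lambda$ that are edges of $K$ they are zero, and on those that are edges of $K'$ they are the defects of $c_\Lambda$. By~\eqref{eq:edges}, these two sets of diagonals are disjoint. Put $c_{K'}=c_\Lambda-c_K$. Both symbols are admissible for $\Lambda$. By~\eqref{eq:edges} again, $c_K$ is admissible for $K$ and $c_{K'}$ is admissible for $K'$.

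The resulting obstruction has $p(x,y)=c_{\ZZ^2}(\bar x,\bar y)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fe}]
By Lemma~\ref{lem:W}(ii), it suffices to find a non-trivial functional equation in some weight greater than $A$. Suppose that there is none, so that $\pi_a$ is an isomorphism for all $a>A$.

Take $p$ as in Proposition~\ref{prop:order}, with $m=n-2$. Each polynomial $p(u,v)(s\bar u+t\bar v)$ is divisible by $s^At^A$, so $\varphi_p$ vanishes on $W_a\wedge W_b$ unless $a,b>A$. It therefore descends along the maps $\pi_a$, and defines a linear form on $(\bigwedge^2B(F))_n$. This form is non-zero because $p(x,y)\neq0$. By Lemma~\ref{lem:dual}(ii) it annihilates the image of~\eqref{eq:surj}, which contradicts surjectivity.
\end{proof}

\end{document}
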